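\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}

\title{Uniform Estimates for Subwavelength Resonators at Finite Amplitude:\\
From the Euler Equations to the Keller--Miksis Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gas bubble in a liquid is the basic example of a subwavelength resonator, and its linear theory is now well developed. In applications, however, the radius of the bubble changes by amounts comparable to itself. It is then computed from the Keller--Miksis equation, an ordinary differential equation that rests on formal asymptotics.

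\medskip
We derive this equation from the compressible Euler equations with a free boundary, for a spherical bubble struck by a converging spherical wave of arbitrary fixed amplitude. Let $1/\vep$ be the speed of sound, in units given by the radius and the time scale of the bubble. For an incident pulse we prove the following.
\begin{enumerate}
\item The radius differs from the Keller--Miksis solution by $O(\vep)$, uniformly over the whole lifespan $T_\vep$ of the smooth flow. This covers the $O(1/\vep)$ large oscillations in which the bubble radiates its energy, including their phase. The final rate of decay is that of the Minnaert resonance.
\item The scattered pressure is that of a nonlinear point source, with an error bound valid from the wall of the bubble to the far field.
\item The quantity $\vep^2\log T_\vep$ converges to an explicit positive constant.
\end{enumerate}
For sustained driving, we show that the equation holds with a remainder of order $\vep^2$ times the logarithm of the duration, as long as the state of the bubble stays in a compact set.
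\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

\subsection{The mathematical model}

Li and Sini \cite{LS1} proved that, in linear acoustics, a bubble of size $\vep$ acts as a point scatterer, uniformly in frequencies near the Minnaert frequency $\omega_M$. They also identified the two poles of the resolvent responsible for the resonance. Their expansion shows that the response at $\omega_M$ is amplified by a factor $1/\vep$, so that a weak wave is enough to take the bubble out of the linear regime. Ultrasound contrast agents and cavitation bubbles do operate outside this regime. We study the problem before linearization.

We take the equilibrium radius as the unit of length and the ambient density of the liquid as the unit of density. The unit of time is chosen so that $\omega_M$ is of order one, and the speed of sound is then $1/\vep$ with $\vep$ small. This is the scaling of \cite{LS1} after the dilation $x\mapsto x/\vep$. The bubble is the ball of radius $R(t)$. The density $\rho$, the radial velocity $u$ and the excess pressure $p$ of the liquid solve
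\begin{align}
&\partial_t\rho+r^{-2}\partial_r(r^2\rho u)=0,\quad \partial_tu+u\partial_ru+\rho^{-1}\partial_rp=0,\quad p=\vep^{-2}P(\rho) &&\text{for } r>R(t),\label{euler}\\
&\dot R=u,\qquad p=p_b(R) &&\text{for } r=R(t).\label{wall}
\end{align}
The function $p_b$ accounts for the pressure of the gas, which is taken to be uniform in the bubble, and for surface tension. We make two assumptions.
\begin{enumerate}[(H1)]
\item $P\in C^\infty(0,\infty)$, $P(1)=0$, $P'(1)=1$, $P'>0$, and $\beta:=1+P''(1)/2>0$.
\item $p_b\in C^\infty(0,\infty)$, $(R-1)p_b(R)<0$ for $R\neq1$, and $\omega_M^2:=-p_b'(1)>0$. The potential $U(R):=-\int_1^Rs^2p_b(s)\,ds$ tends to $+\infty$ as $R\to0$, and $\liminf_{R\to\infty}U(R)/R>0$.
\end{enumerate}
These hold for the Tait law $P=(\rho^N-1)/N$ with $N\ge1$, and for
\[
p_b(R)=(p_\infty+2\sigma)R^{-3\kappa}-p_\infty-2\sigma/R,\qquad p_\infty>0,\ \sigma\ge0,\ \kappa\ge1 .
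\]
When $\sigma=0$ we recover Minnaert's formula $\omega_M^2=3\kappa p_\infty$.

Let $T_0\geq2$ and let $f\in C_c^\infty((1,T_0))$ be real valued. The incident wave is the solution of the linear wave equation given by
\begin{equation}\label{inc}
\phi^{in}(t,r):=-\frac{f(t+\vep r)-f(t-\vep r)}{2\vep r},\qquad u^{in}:=\partial_r\phi^{in},\qquad p^{in}:=-\partial_t\phi^{in}.
\end{equation}
Its pressure at the center is $p_a(t):=f''(t)$. We do not assume that $p_a$ is small. We prescribe
\begin{equation}\label{data}
R=1,\quad u=u^{in},\quad \ell=\vep p^{in}\quad\text{at } t=0,\qquad\text{where}\quad \ell:=\frac1\vep\int_1^\rho\frac{\sqrt{P'(s)}}{s}\,ds .
\end{equation}
Thus $p=p^{in}+O(\vep^2)$ initially, the bubble is at rest, and the wave has not yet reached it. We write $T_\vep\in(0,\infty]$ for the lifespan of the smooth solution of \eqref{euler}, \eqref{wall}, \eqref{data}.

Section \ref{s12} states our results on the radius. Section \ref{s13} states those on the pressure and the lifespan, and section \ref{s14} discusses earlier work.

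\subsection{The Keller--Miksis equation and the radius of the bubble}\label{s12}

Set $\Pi(t,R):=p_b(R)-p_a(t)$. The Keller--Miksis equation \cite{KM}, in the form used in \cite{PL}, is
\begin{equation}\label{KM}
(1-\vep\dot R)R\ddot R+\frac32\Big(1-\frac{\vep\dot R}3\Big)\dot R^2=(1+\vep\dot R)\Pi+\vep R\,\frac{d}{dt}\Pi(t,R(t)).
\end{equation}
For $\vep=0$ it is the Rayleigh--Plesset equation, which has no damping. Equation \eqref{KM} says that $\Psi=R\dot R-\vep R(\Pi+\dot R^2/2)$ has derivative $\Pi-\dot R^2/2$. It is therefore the planar system
\begin{equation}\label{KMs}
\dot y=F_\vep(t,y):=\big(v_\vep,\ \Pi-v_\vep^2/2\big),\qquad y=(R,\Psi),
\end{equation}
where $v_\vep$ is the root of $v-\vep(\Pi+v^2/2)=\Psi/R$ close to $v_0:=\Psi/R$. To the solution of the Euler equations we attach the curve
\begin{equation}\label{ydef}
y(t):=(R(t),\Psi(t)),\qquad \Psi(t):=\int_{R(t)}^\infty u(t,r)\,dr-f'(t),\qquad y(0)=(1,0).
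\end{equation}

Our first result allows the incident wave to last for an exponentially long time.

\begin{theorem}\label{th1}
Let $\K\subset(0,\infty)\times\R$ be compact and let $A>0$. There are $\vep_0,c_*,C>0$, depending only on $P,p_b,\K$ and $A$, such that the following holds when $\vep\le\vep_0$, $\|f\|_{C^3}\le A$ and $\log T_0\le1/\vep$.
\begin{enumerate}[(1)]
\item If $T\le T_\vep$ and $y(t)\in\K$ for $0\le t<T$, then
\[
|\dot y(t)-F_\vep(t,y(t))|\le C\vep^2\log T_0,\qquad 0\le t<T .
\]
\item If $y(t)\in\K$ for all $t<T_\vep$, then $T_\vep\ge\exp(c_*/\vep^2)$.
\end{enumerate}
\end{theorem}

A remainder of order $\vep^2$ does not by itself control the solution on the time scale $1/\vep$ of the damping. It allows an error $\vep^2t$ in the energy. Since the period depends on the energy, it allows an error $\vep^2t^2$ in the phase, which is of order one at $t=1/\vep$. Our main theorem shows that this loss does not occur. It makes no a priori assumption on the solution.

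\begin{theorem}\label{th2}
Fix $f$. There are $\vep_0,d,C>0$ such that, for $\vep\le\vep_0$, the solution $R_K$ of \eqref{KM} with $R_K(0)=1$ and $\dot R_K(0)=0$ is global, and
\begin{equation}\label{main}
|R(t)-R_K(t)|+|\dot R(t)-\dot R_K(t)|\le C\vep^2\big(1+t\,e^{-d\vep t}\big),\qquad 0\le t<T_\vep .
\end{equation}
In particular, the left-hand side is $O(\vep)$ uniformly in $t$.
\end{theorem}

After the pulse, the Rayleigh--Plesset equation conserves $E=R^3\dot R^2/2+U(R)$, and its orbits are periodic. Let $E_0$ be the energy that the pulse gives to the Rayleigh--Plesset solution starting from rest. Let $D(E)$ be the time average of $\big(\frac d{dt}(R^2\dot R)\big)^2$ over the unforced orbit of energy $E$.

\begin{corollary}\label{cor}
Let $\mathcal E$ solve $\mathcal E'=-D(\mathcal E)$, $\mathcal E(0)=E_0$. Under the assumptions of Theorem \ref{th2}, for $T_0\le t<T_\vep$,
\[
\big|\tfrac12R^3\dot R^2+U(R)-\mathcal E(\vep t)\big|\le C\vep,\qquad |R-1|+|\dot R|\le C\big(e^{-d\vep t}+\vep^2\big).
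\]
Moreover, $D(E)>0$ for $E>0$, and $D(E)=\omega_M^2E+O(E^2)$ as $E\to0$.
\end{corollary}

Thus the amplitude $\sqrt{\mathcal E(\vep t)}$ eventually decays at the rate $\vep\omega_M^2/2$. This is the rate given by the Minnaert resonances $\pm\omega_M-i\vep\omega_M^2/2+O(\vep^2)$ found in \cite{LS1}, specialized to the unit ball.

\subsection{The scattered pressure and the lifespan}\label{s13}

Let $V:=\frac{4\pi}3R_K^3$, extended as a constant to negative times. The next theorem is the nonlinear counterpart of the point-scatterer expansion.

\begin{theorem}\label{th3}
Under the assumptions of Theorem \ref{th2}, for all $0\le t<T_\vep$ and $r\ge R(t)$,
\[
\bigg|p(t,r)-p^{in}(t,r)-\frac{\ddot V(t-\vep r)}{4\pi r}+\frac{\dot V(t)^2}{32\pi^2r^4}\bigg|\le C\,\frac{\vep\log(2+\vep r)}{r}.
\]
\end{theorem}

The logarithm reflects the slow steepening of the outgoing wave, which eventually ends the smooth solution.

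\begin{theorem}\label{th4}
For every fixed $f\not\equiv0$,
\[
\lim_{\vep\to0}\vep^2\log T_\vep=L_*:=\frac{2}{\beta\,\max_t(-p_a(t))}.
\]
\end{theorem}

\subsection{Comparison with related works}\label{s14}

\begin{enumerate}
\item The linear model is analyzed in the frequency domain in \cite{AFGLZ,MPS,LS1}, and in the time domain in \cite{LS2}. Linearized models with surface tension are treated in \cite{SW,LS3}. These works allow non-spherical shapes or modes, but the motion of the wall is infinitesimal. Here the motion is spherical and of arbitrary size.

\item Equation \eqref{KM} goes back to Keller and Kolodner \cite{KK} and to Keller and Miksis \cite{KM}, who replace the liquid by a linear acoustic medium. Prosperetti and Lezzi obtained it from the Euler equations by formal matched asymptotics \cite{PL}, and computed the next order in \cite{LP}. We know of no earlier proof of its validity at large amplitude on the time scale of the damping.

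\item The closest rigorous nonlinear work known to us is that of Zhao and Zou \cite{ZZ}. They prove almost global existence and radiative decay for a spherical bubble in a compressible liquid, for small perturbations of the equilibrium. For incompressible liquids with thermal damping, see \cite{BV,LW}. Theorems \ref{th2} and \ref{th4} require no smallness of the oscillation.

\item The idea of following a corrected invariant along the characteristics is that of the Kirkwood--Bethe approximation \cite{KB}. We use exact identities of this kind (Lemma \ref{lid}), whose source terms are quadratic and contain no derivatives. The estimates therefore close at the level of the sup norm, for as long as the solution is smooth. They also identify the term of order $\vep^2$ missing from \eqref{KM}. This term is reversible in time, so it does not change the mean loss of energy, and this is why \eqref{main} holds. The averaging method that we apply is classical \cite{SVM}. The formula of Theorem \ref{th4} is of the type found by John \cite{J} and H\"ormander \cite{H} for waves in free space.
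\end{enumerate}

We do not treat non-spherical perturbations, viscosity, the acoustics of the gas, or the flow after $T_\vep$. The amplitude is fixed as $\vep\to0$, so collapses at near-sonic speed are not covered.

Section \ref{s2} gives the uniform bounds on the flow. Section \ref{s3} derives the relation satisfied on the wall and proves statement (1) of Theorem \ref{th1}. Theorems \ref{th2} and \ref{th3} and Corollary \ref{cor} are proved in section \ref{s4}. The lifespan is the subject of section \ref{s5}.

\section{Uniform estimates of auxiliary quantities}\label{s2}

Let $c:=\vep^{-1}\sqrt{P'(\rho)}$ be the speed of sound and $h:=\int_1^\rho dp/\rho$ the enthalpy. Then $dh=c\,d\ell$ and $c=\vep^{-1}b(\vep\ell)$, where $b$ is smooth near $0$, $b(0)=1$ and $b'(0)=\beta-1$. Put
\[
\lambda_\pm:=u\pm c,\qquad D_\pm:=\partial_t+\lambda_\pm\partial_r .
\]
We call the integral curves of $D_+$ \emph{outgoing} characteristics and those of $D_-$ \emph{incoming} characteristics. The system \eqref{euler} is equivalent to
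\begin{equation}\label{riem}
D_\pm(u\pm\ell)=\mp2cu/r .
\end{equation}
When $\vep\ell$ is small, Taylor's formula gives
\begin{equation}\label{tay}
\begin{gathered}
\vep h=\ell+O(\vep\ell^2),\qquad \vep p=\ell+O(\vep\ell^2),\qquad c\ell-h=O(\ell^2),\\
\vep\lambda_\pm=\pm1+\vep u\pm(\beta-1)\vep\ell+O(\vep^2\ell^2).
\end{gathered}
\end{equation}
On the wall, if $R$ stays in a compact subset of $(0,\infty)$, we have
\begin{equation}\label{tayw}
\ell=\vep p_b+O(\vep^3),\qquad h=p_b-\tf\vep^2p_b^2+O(\vep^4).
\end{equation}
Here and below $\tf$ stands for $1/2$.

In terms of \eqref{riem}, the boundary condition prescribes $u+\ell$ as a function of $u-\ell$ and $R$. The wall is not characteristic, and the data are constant near it. The classical local theory for hyperbolic free boundary problems in one space variable \cite{LY} therefore gives the following.

\begin{lemma}\label{lloc}
For small $\vep$, the problem \eqref{euler}, \eqref{wall}, \eqref{data} has a unique smooth solution on a maximal interval $[0,T_\vep)$. It satisfies $u=\ell=0$ for $\vep r\ge T_0+t$. Suppose that, on $[0,T_\vep)$, $R$ and $\rho$ stay in compact subsets of $(0,\infty)$, and that $u$ and the first derivatives of $(\rho,u)$ are bounded. Then $T_\vep=\infty$.
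\end{lemma}

Define the potential $\phi(t,r):=-\int_r^\infty u\,dr'$. It satisfies Bernoulli's law $\partial_t\phi=-h-u^2/2$. Our main unknowns are
\[
\psi:=r\phi,\qquad X:=r(u+\ell)+\phi,\qquad Z:=r(u-\ell)+\phi .
\]
They determine the flow through the linear relations
\begin{equation}\label{lin}
\partial_r\psi=\frac{X+Z}2,\qquad r\ell=\frac{X-Z}2,\qquad u=\frac{\partial_r\psi}r-\frac{\psi}{r^2}.
\end{equation}

\begin{lemma}\label{lid}
The following identities hold.
\begin{enumerate}[(a)]
\item In the liquid, $D_+X=q_+$ and $D_-Z=q_-$, where $q_\pm:=\frac32u^2\pm u\ell+(c\ell-h)$.
\item On the wall,
\begin{equation}\label{wid}
\psi=-R\big(\Psi+f'(t)\big),\qquad R\dot R=\Psi+f'(t)+Z+R\ell,\qquad \dot\Psi=h-\tf\dot R^2-p_a .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{riem} and Bernoulli's law,
\[
D_\pm\big(r(u\pm\ell)+\phi\big)=(u\pm c)(u\pm\ell)\mp2cu-h-\tf u^2+(u\pm c)u=q_\pm .
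\]
(b) On the wall $\phi=-\Psi-f'(t)$ by \eqref{ydef}. This gives the first identity, and the definition of $Z$ gives the second. The third follows from $\frac d{dt}\phi(t,R(t))=\partial_t\phi+u^2=u^2/2-h$.
\end{proof}

We define $\psi^{in},X^{in},Z^{in}$ in the same way from $\phi^{in}$, $u^{in}$ and $\ell^{in}:=\vep p^{in}$. This gives
\[
X^{in}=-f'(t-\vep r),\qquad Z^{in}=-f'(t+\vep r).
\]
Since $\phi^{in}=-\frac12\int_{-1}^1f'(t+\vep rs)\,ds$, we have
\begin{equation}\label{incb}
|u^{in}|+|\ell^{in}|\le C\vep,\qquad \phi^{in}=-f'(t)+O(\vep^2r^2),\qquad p^{in}=p_a(t)+O(\vep r).
\end{equation}
The superscript $sc$ denotes the total quantity minus the incident one. The scattered quantities vanish at $t=0$ and satisfy \eqref{lin}. By Lemma \ref{lid},
\begin{equation}\label{sc}
D_+X^{sc}=q_++(1-\vep\lambda_+)f''(t-\vep r),\qquad D_-Z^{sc}=q_-+(1+\vep\lambda_-)f''(t+\vep r).
\end{equation}

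We call $\{R(t)\le r\le1/\vep\}$ the \emph{near zone} and $\{r>1/\vep\}$ the \emph{far zone}. Let $r_->0$ be the minimum of $R$ on $\K$. We use the weight
\[
n(r):=\frac1{r^2}+\frac{\vep}{1+\vep r},
\]
which satisfies
\begin{equation}\label{wt}
\int_{r_-}^\infty\Big(n^2+\frac nr\Big)dr\le C,\qquad \int_{1/\vep}^\infty n^2\,dr\le C\vep,\qquad \int_{r_-}^rn\,dr'\le C\log(2+\vep r).
\end{equation}

\begin{lemma}\label{lb}
Under the assumptions of Theorem \ref{th1}(1), the following estimates hold for $0\le t<T$.
\begin{enumerate}[(a)]
\item In the whole liquid, $|u|\le Cn$, $|\ell|\le C\vep/(1+\vep r)$, $|X|\le C$ and $|Z^{sc}|\le C\vep$.
\item In the near zone, $|X^{sc}|\le C\vep$ and $\psi^{sc}=-R\Psi+O(\vep r)$.
\item On every characteristic, $\frac12\le\vep|\lambda_\pm|\le2$ and $\int|q_\pm|\,dt\le C\vep$. On outgoing characteristics, $\frac{d}{dr}(t-\vep r)=O(\vep^2n)$.
\end{enumerate}
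\end{lemma}

\begin{proof}
Let $M\ge1$, and suppose that
\begin{equation}\label{boot}
|u|+|\ell|\le Mn
\end{equation}
on a time interval $[0,t_1]$. In this proof the constants do not depend on $M$, while $\vep$ is small depending on $M$.

By \eqref{tay}, $|\vep\lambda_\pm\mp1|\le CM\vep n$ and $|q_\pm|\le CM^2n^2$. Hence characteristics can be parametrized by $r\ge r_-$, with $|dt|\le2\vep|dr|$, and $\int|q_\pm|\,dt\le CM^2\vep$ on each of them. Followed backward in time, an incoming characteristic moves away from the bubble and reaches $t=0$. An outgoing one reaches either $t=0$ or the wall. We call this endpoint the \emph{foot}.

The function $f''(t+\vep r)$ vanishes unless $\vep r\le T_0$. Integrating the second equation of \eqref{sc} from the foot and using \eqref{wt}, we obtain
\[
|Z^{sc}|\le CM^2\vep+CM\vep^2\log T_0\le CM^2\vep .
\]
On the wall, $X^{sc}-Z^{sc}=2R(\ell-\ell^{in})=O(\vep)$ by \eqref{tayw} and \eqref{incb}. Thus $X^{sc}=O(M^2\vep)$ at every foot. The first equation of \eqref{sc} now gives $|X^{sc}|\le CM^2\vep$ in the near zone. The equation $D_+X=q_+$ gives $|X|\le C$ everywhere.

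On the wall, $\psi^{sc}=-R\Psi+O(\vep^2)$ by \eqref{wid} and \eqref{incb}. Integrating $\partial_r\psi^{sc}=(X^{sc}+Z^{sc})/2$ in $r$, we find $\psi^{sc}=-R\Psi+O(M^2\vep r)$ in the near zone. There, by \eqref{lin} and \eqref{incb},
\[
|u|+|\ell|\le Cr^{-2}+C\vep+CM^2\vep/r\le(C+CM^2\sqrt\vep)\,n ,
\]
because $2\vep/r\le\sqrt\vep\,(r^{-2}+\vep)$. In the far zone we use $|X|+|Z|\le C$. It gives $|\psi|\le Cr$, and so $|u|+|\ell|\le C/r\le Cn$.

Thus \eqref{boot} implies $|u|+|\ell|\le(C_0+C_0M^2\sqrt\vep)n$, with $C_0$ independent of $M$. The bound $|u|+|\ell|\le C_0n$ holds at $t=0$, after enlarging $C_0$ if necessary. Take $M=2C_0+1$. The supremum over $r$ of $(|u|+|\ell|)/n$ is continuous in $t$ by Lemma \ref{lloc}. Hence \eqref{boot} holds on $[0,T)$ for small $\vep$.

All the assertions have now been obtained, except for two. The bound on $\ell$ follows from $\ell=\ell^{in}+(X^{sc}-Z^{sc})/(2r)$ in the near zone, and from $|\ell|\le C/r$ in the far zone. The last assertion of (c) follows from $\frac d{dr}(t-\vep r)=(1-\vep\lambda_+)/\lambda_+$.
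\end{proof}

\section{Asymptotics of the relation on the wall}\label{s3}

By \eqref{wid}, the motion of the bubble is determined once $Z$ is known on the wall. We compute it by subtracting explicit functions of $\psi$ and $r$ whose derivatives along the characteristics cancel the main part of $q_-$.

\subsection{The first order and the proof of Theorem \ref{th1}(1)}

Define $S:=\vep(\psi^{sc})^2/(2r^3)$ in the near zone and $S:=0$ in the far zone.

\begin{lemma}\label{l1}
Under the assumptions of Theorem \ref{th1}(1), the following hold.
\begin{enumerate}[(a)]
\item $Z^{sc}=S+O(\vep^2\log T_0)$.
\item At a point $(t,r)$ of an outgoing characteristic, $X^{sc}+S$ differs from its value at the foot by $O(\vep^2\log(2+\vep r))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the near zone, Lemma \ref{lb} gives $\psi^{sc}=O(1)$, $u=-\psi^{sc}/r^2+O(\vep)$ and $\ell=O(\vep)$. Therefore
\[
q_\pm=\tfrac32(\psi^{sc})^2r^{-4}+O(\vep r^{-2}+\vep^2).
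\]
Next, $\lambda_\pm\partial_r\psi^{sc}=O(1)$, and by \eqref{tay},
\[
\partial_t\psi^{sc}=-r(h-p^{in})-\tf ru^2=-\frac{X^{sc}-Z^{sc}}{2\vep}+O\big(r(u^2+\ell^2)\big)=O(1).
\]
Hence $D_\pm\psi^{sc}=O(1)$ and
\[
D_\pm S=\mp\tfrac32(\psi^{sc})^2r^{-4}+O(\vep r^{-3}).
\]
The terms containing $f''$ in \eqref{sc} are $O(\vep n)$. It follows that $D_-(Z^{sc}-S)$ and $D_+(X^{sc}+S)$ are $O(\vep r^{-2}+\vep^2)$ in the near zone. Their integrals over the part of a characteristic in this zone are $O(\vep^2)$.

The jump of $S$ at $r=1/\vep$ is $O(\vep^4)$. In the far zone we integrate \eqref{sc} directly and use \eqref{wt}. The terms $q_\pm$ contribute $O(\vep^2)$. The terms containing $f''$ contribute $O(\vep^2\log T_0)$ to $Z^{sc}$ and $O(\vep^2\log(2+\vep r))$ to $X^{sc}$. Since $Z^{sc}=S=0$ at $t=0$, both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(1)]
On the wall we have $Z=Z^{sc}-f'(t)-\vep Rp_a+O(\vep^2)$ and $S=\vep Rv_0^2/2+O(\vep^2)$. Put
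\[
g:=\Pi+v_0^2/2 .
\]
Lemma \ref{l1}(a), \eqref{wid} and \eqref{tayw} give
\[
\dot R=v_0+\vep g+O(\vep^2\log T_0),\qquad \dot\Psi=\Pi-\tf\dot R^2+O(\vep^2).
\]
The definition of $v_\vep$ gives
\begin{equation}\label{vexp}
v_\vep=v_0+\vep g+\vep^2v_0g+O(\vep^3).
\end{equation}
Comparing these formulas proves the claim.
\end{proof}

\subsection{The second order after the pulse}

We now fix $f$, and constants may depend on it. For $t\ge T_0$ we have $\Pi=p_b$, and we write $F_\vep(y)$ for the autonomous vector field. A vector field on the $(R,\Psi)$ half-plane is called \emph{reversible} if its first component is odd in $\Psi$ and its second component is even in $\Psi$.

\begin{lemma}\label{l2}
Suppose that $y(t)\in\K$ for $0\le t<T\le T_\vep$. Then, for $T_1:=5T_0\le t<T$,
\begin{equation}\label{second}
\dot y=F_\vep(y)+\vep^2B(y)+O(\vep^3+\vep^2t^{-3/2}),
\end{equation}
where $B$ is the reversible vector field
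\[
B:=\Big(-v_0\big(p_b+\tfrac1{10}v_0^2\big),\ \ v_0^2\big(p_b+\tfrac1{10}v_0^2\big)-\tf p_b^2\Big).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the outgoing characteristic that leaves the wall at time $T_0$. Let $\mathcal D$ be the region between the wall and $\Gamma$, with $t\ge T_0$.

\textbf{Step 1: bounds in $\mathcal D$.} In $\mathcal D$ we have $Z=Z^{sc}=O(\vep)$. An outgoing characteristic in $\mathcal D$ has its foot on the wall at a time $\ge T_0$, where $X=Z+2R\ell=O(\vep)$. By Lemma \ref{lb}(c), $X=O(\vep)$ in $\mathcal D$. With $k:=(1+\vep r)/r^2\le C/r$, the relations \eqref{lin} give
\begin{equation}\label{Db}
|\partial_r\psi|+r|\ell|\le C\vep,\qquad |\psi|\le Cr^2k,\qquad u=-\psi/r^2+O(\vep/r)=O(k).
\end{equation}

\textbf{Step 2: the corrected invariants.} From \eqref{tay}, \eqref{Db} and $\partial_t\psi=-r(h+u^2/2)$, we obtain
\begin{align*}
\vep\lambda_-&=-1+\vep u+O(\vep^2/r),\\
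\vep D_-\psi&=-X-\tf\vep ru^2+O(\vep^2k)=O(\vep),\\
q_-&=\frac{3\psi^2}{2r^4}+\frac{\psi}{r^3}\big(r\ell-3\partial_r\psi\big)+O(\vep^2r^{-2}).
\end{align*}
Set $W:=Z-\vep\psi^2/(2r^3)$. Using $X+r\ell-3\partial_r\psi=-2Z$, we compute
\begin{align}
D_-W&=q_--\frac{\psi}{r^3}\,\vep D_-\psi+\frac{3\psi^2}{2r^4}\,\vep\lambda_-\notag\\
&=-\frac{2\psi Z}{r^3}+\frac{\vep\psi u^2}{2r^2}+\frac{3\vep u\psi^2}{2r^4}+O(\vep^2r^{-2})\notag\\
&=-\frac{2\psi W}{r^3}-\frac{2\vep\psi^3}{r^6}+O(\vep^2r^{-2}).\label{DW}
\end{align}
In particular $D_-W=O(\vep r^{-2})$, since $W=O(\vep)$. In the same way,
\[
D_-\big(\vep^2\psi^3/r^5\big)=5\vep\psi^3/r^6+O(\vep^2r^{-2}).
\]
Thus $\widetilde W:=W+\frac25\vep^2\psi^3/r^5$ satisfies
\begin{equation}\label{DW2}
D_-\widetilde W=-2\psi W/r^3+O(\vep^2r^{-2}).
\end{equation}

\textbf{Step 3: the values on $\Gamma$.} Let $t\ge T_1$. The incoming characteristic that ends at $(t,R(t))$ crosses $\Gamma$ at one point $(t_*,r_*)$. Both $t-t_*$ and $t_*-T_0$ are at most $2\vep r_*$. Hence
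\[
\vep r_*\ge(t-T_0)/4\ge\max(T_0,t/5),
\]
and so $Z=0$ at the foot of this characteristic.

Lemma \ref{lb}(c) and \eqref{wt}, applied on $\Gamma$, give $t_*\le\vep r_*+C\log(\vep r_*)$. Consider a point $(t',r')$ of the incoming characteristic with $t'\le t_*$. By Lemma \ref{lloc}, $q_-$ vanishes there unless
\[
\vep r_*\le\vep r'\le T_0+t_*\le\vep r_*+C\log(\vep r_*).
\]
Since $|q_-|\le Cr_*^{-2}$ on this part of the curve,
\[
|Z(t_*,r_*)|\le Cr_*^{-2}\log(\vep r_*)\le C\vep^2t^{-3/2}.
\]
By \eqref{Db}, $W$ and $\widetilde W$ differ from $Z$ at $(t_*,r_*)$ by $O(\vep^4)$.

\textbf{Step 4: conclusion.} We integrate from $\Gamma$ to the wall, with $|dt|\le2\vep|dr|$. The bound following \eqref{DW} gives $W=O(\vep^2)$ along the way. Then \eqref{DW2} reads $D_-\widetilde W=O(\vep^2r^{-2})$, and so $\widetilde W=O(\vep^3+\vep^2t^{-3/2})$ on the wall. There $\psi=-R^2v_0$, which gives
\[
Z/R=\tf\vep v_0^2+\tfrac25\vep^2v_0^3+O(\vep^3+\vep^2t^{-3/2}).
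\]
By \eqref{wid} and \eqref{tayw},
\[
\dot R=v_0+\vep g+\tfrac25\vep^2v_0^3+O(\vep^3+\vep^2t^{-3/2}),\qquad \dot\Psi=p_b-\tf\vep^2p_b^2-\tf\dot R^2+O(\vep^4).
\]
Subtracting \eqref{KMs}, with the help of \eqref{vexp}, we obtain \eqref{second}.
\end{proof}

\section{Uniform-in-time asymptotics of the radius and the pressure}\label{s4}

\subsection{Reversible perturbations of the Keller--Miksis equation}

By \eqref{vexp}, the autonomous field has the expansion $F_\vep=F_0+\vep F_1+\vep^2F_2+O(\vep^3)$ on compact sets, where the $F_j$ are smooth and
\[
F_0=(v_0,\ p_b-v_0^2/2),\qquad F_1=(g,\ -v_0g).
\]
From now on, the energy is the function $E(y):=R\Psi^2/2+U(R)$. By (H2), its sublevel sets are compact. Direct differentiation gives
\begin{equation}\label{diss}
F_0\cdot\nabla E=0,\qquad F_1\cdot\nabla E=-G^2,\qquad G:=Rg .
\end{equation}
Along solutions of the Rayleigh--Plesset equation, $G=\frac d{dt}(R^2\dot R)$.

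\begin{lemma}\label{lnf}
The following statements hold.
\begin{enumerate}[(a)]
\item There is a diffeomorphism $y\mapsto\zeta$ of $(0,\infty)\times\R$ onto $\CC$ such that $|\zeta|^2=E$ and the reflection $\Psi\mapsto-\Psi$ becomes $\zeta\mapsto\bar\zeta$. In this coordinate $F_0=-i\omega\zeta$, where $\omega$ is a smooth positive radial function and $\omega(0)=\omega_M$.
\item For a smooth vector field $Y:\CC\to\CC$, set $\langle Y\rangle(\zeta):=\frac1{2\pi}\int_0^{2\pi}e^{-is}Y(e^{is}\zeta)\,ds$. Then $\langle Y\rangle=a_Y(|\zeta|)\zeta$, where $a_Y$ is smooth and even, and $\re a_Y=0$ if $Y$ is reversible. There is a smooth vector field $N$ such that
\[
Y+[F_0,N]=\langle Y\rangle,\qquad\text{where}\quad [F_0,N]:=(F_0\cdot\nabla)N-(N\cdot\nabla)F_0 .
\]
If $Y(0)=0$, then $N(0)=0$.
\item $\re a_{F_1}(m)=-D(m^2)/(2m^2)<0$ for $m>0$, and $\re a_{F_1}(0)=-\omega_M^2/2$.
\end{enumerate}
\end{lemma}

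\begin{proof}
For a smooth function $\mu$ on $\CC$, put $\mathcal I\mu(z):=\frac1{2\pi}\int_0^{2\pi}s\,\mu(e^{is}z)\,ds$. Suppose that $\mu$ has mean zero on circles about the origin. Then $\mathcal I\mu$ is its angular primitive with mean zero, and it is smooth.

(a) By (H2), $x(R):=\operatorname{sgn}(R-1)\sqrt{U(R)}$ is a diffeomorphism of $(0,\infty)$ onto $\R$, with $x'(1)=\omega_M/\sqrt2$. Let $z:=x+i\Psi\sqrt{R/2}$, so that $|z|^2=E$. Under $F_0$ we have $\dot x=\varpi\operatorname{Im}z$, where $\varpi:=\sqrt2\,x'(R)R^{-3/2}>0$. Conservation of $|z|$ then gives $\dot z=-i\varpi z$. Let $1/\omega$ be the circular mean of $1/\varpi$, and set
\[
\chi:=\mathcal I(\omega/\varpi-1),\qquad \zeta:=e^{i\chi(z)}z .
\]
The angular derivative of $\arg\zeta$ is $\omega/\varpi>0$. Hence $z\mapsto\zeta$ is a diffeomorphism that preserves circles, and $\dot\zeta=-i\omega\zeta$. Since $\varpi$ is even under conjugation, $\chi$ is odd, and the map commutes with conjugation.

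(b) The field $\langle Y\rangle$ commutes with rotations, and its restriction to the real axis is smooth and odd. This gives the function $a_Y$. Reversibility means that $Y(\bar\zeta)=-\overline{Y(\zeta)}$, which makes $a_Y$ purely imaginary. Let $J(\zeta):=i\zeta$, so that $F_0=-\omega J$, and put
\[
N_0(\zeta):=\frac1{2\pi\omega}\int_0^{2\pi}s\,e^{-is}\big(Y-\langle Y\rangle\big)(e^{is}\zeta)\,ds .
\]
Integration by parts gives $[F_0,N_0]=\langle Y\rangle-Y+(N_0\cdot\nabla\omega)J$. The function $N_0\cdot\nabla\omega$ has mean zero on circles, because $\langle N_0\rangle=0$ and $\omega$ is radial. Therefore $N:=N_0+\omega^{-1}\mathcal I(N_0\cdot\nabla\omega)J$ has the required properties.

(c) Circular means in $\zeta$ are time averages over the orbits of $F_0$. Averaging \eqref{diss} gives $2m^2\re a_{F_1}(m)=-D(m^2)$. We have $D>0$ on nonconstant orbits, since $G=Rp_b\neq0$ at their turning points. Finally, $G=-\sqrt2\,\omega_M\re\zeta+O(|\zeta|^2)$, so $D(m^2)/m^2\to\omega_M^2$ as $m\to0$.
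\end{proof}

\begin{lemma}\label{lav}
Let $B$ be a smooth reversible vector field and let $E_*,C_1>0$. For $j=0,1$, let $y_j:[T_1,T)\to\{E\le E_*\}$ be a $C^1$ curve such that
\[
|\dot y_j-F_\vep(y_j)-j\vep^2B(y_j)|\le C_1(\vep^3+\vep^2t^{-3/2}).
\]
There are $d,C>0$, independent of $T$ and of small $\vep$, for which the following hold.
\begin{enumerate}[(a)]
\item Each curve satisfies, independently of the other,
\[
E(y_j(t))\le E(y_j(T_1))+C\vep,\qquad |y_j(t)-(1,0)|\le C(e^{-d\vep t}+\vep^2).
\]
\item If $|y_1(T_1)-y_0(T_1)|\le C_1\vep^2$, then $|y_1(t)-y_0(t)|\le C\vep^2(1+te^{-d\vep t})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the coordinate $\zeta$. Let $N_1$ be given by Lemma \ref{lnf}(b) for $Y=F_1$; it vanishes at the origin. The substitution $\zeta\mapsto\zeta+\vep N_1(\zeta)$ turns the field $F_\vep+j\vep^2B$ into
\[
F_0+\vep\langle F_1\rangle+\vep^2(\widehat F_2+jB)+O(\vep^3),
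\]
where $\widehat F_2$ is smooth and does not depend on $j$ or $\vep$. Let $N_{2,j}$ correspond to $Y=\widehat F_2+jB$, and put
\[
\eta_j:=\zeta_j+\vep N_1(\zeta_j)+\vep^2N_{2,j}(\zeta_j),\qquad m_j:=|\eta_j|,\qquad e(t):=\vep^3+\vep^2t^{-3/2},
\]
where $\zeta_j$ is the coordinate of $y_j$. Then
\begin{equation}\label{eta}
\dot\eta_j=\big(\mathcal A(m_j)+j\vep^2a_B(m_j)\big)\eta_j+O(e),\qquad \mathcal A:=-i\omega+\vep a_{F_1}+\vep^2a_{\widehat F_2}.
\end{equation}
Since $\re a_B=0$, the two amplitudes satisfy the same equation, for almost every $t$:
\begin{equation}\label{amp}
\dot m_j=m_j\re\mathcal A(m_j)+O(e).
\end{equation}
By Lemma \ref{lnf}(c), there is $d>0$ such that $\re\mathcal A(m)\le-2d\vep$ for $0\le m\le\sqrt{E_*}+1$ and small $\vep$. We also have
\begin{equation}\label{conv}
\int_{T_1}^te^{-d\vep(t-s)}e(s)\,ds\le C\vep^2 .
\end{equation}
It follows that
\begin{equation}\label{dec}
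m_j(t)\le m_j(T_1)e^{-2d\vep(t-T_1)}+C\vep^2 .
\end{equation}
As $\eta_j=\zeta_j+O(\vep|\zeta_j|+\vep^2)$, this proves (a).

We turn to (b). Because $\mathcal A$ is even,
\[
\frac d{dm}\big(m\re\mathcal A(m)\big)\le-2d\vep+C\vep m^2 .
\]
Hence $\Delta:=|m_1-m_0|$ satisfies
\begin{equation}\label{gron}
\dot\Delta\le\big(-2d\vep+C\vep(m_0^2+m_1^2)\big)\Delta+Ce .
\end{equation}
By \eqref{dec}, the propagator of this inequality from $s$ to $t$ is at most $Ce^{-d\vep(t-s)}$. Since $\Delta(T_1)=O(\vep^2)$, \eqref{conv} gives $\Delta\le C\vep^2$ for all $t$.

We now subtract the two equations \eqref{eta}. The difference $\delta:=\eta_1-\eta_0$ satisfies
\[
\dot\delta=\big(\mathcal A(m_1)+\vep^2a_B(m_1)\big)\delta+O\big((\Delta+\vep^2)m_0+e\big).
\]
Therefore $\frac d{dt}|\delta|\le-2d\vep|\delta|+C\vep^2e^{-2d\vep t}+Ce$, and so $|\delta|\le C\vep^2(1+te^{-d\vep t})$. Finally, $|y_1-y_0|\le C|\delta|+C\vep^2$.
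\end{proof}

\subsection{Proofs of Theorem \ref{th2}, Corollary \ref{cor} and Theorem \ref{th3}}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $y_{RP}$ and $y_K$ be the solutions of $\dot y=F_0(t,y)$ and $\dot y=F_\vep(t,y)$ that start from $(1,0)$. Along $y_{RP}$ we have $\dot E=-R\Psi p_a$. By (H2), $|R\Psi|\le\sqrt{2RE}\le C(1+E)$. Thus $y_{RP}$ is global, and its energy is constant for $t\ge T_0$. Put
\[
E_*:=1+\max_tE(y_{RP}(t)),\qquad \K:=\{E\le E_*\}.
\]
Gronwall's inequality gives $y_K-y_{RP}=O(\vep)$ on $[0,T_1]$. By Lemma \ref{lav}(a) and continuity, $y_K$ is global and satisfies $E\le E_*-1/2$.

Let $[0,T)$ be the largest subinterval of $[0,T_\vep)$ on which $y(t)\in\K$. Theorem \ref{th1}(1) and Gronwall's inequality give $y-y_K=O(\vep^2)$ for $t\le T_1$, $t<T$. For $T_1\le t<T$, Lemma \ref{l2} allows us to apply Lemma \ref{lav} with $y_1=y$ and $y_0=y_K$. Hence
\begin{equation}\label{ydiff}
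|y(t)-y_K(t)|\le C\vep^2(1+te^{-d\vep t}),\qquad 0\le t<T .
\end{equation}
The right-hand side is $O(\vep)$, so $y$ stays away from the boundary of $\K$, and $T=T_\vep$. Finally, $\dot R=v_\vep(t,y)+O(\vep^2)$ and $\dot R_K=v_\vep(t,y_K)$. Thus \eqref{main} follows from \eqref{ydiff}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The assertions on $D$ follow from Lemma \ref{lnf}(c), since $a_{F_1}$ is even. The bound on $|R-1|+|\dot R|$ follows from Lemma \ref{lav}(a).

The function $\mu(t):=\sqrt{\mathcal E(\vep t)}$ solves $\dot\mu=\vep\mu\re a_{F_1}(\mu)$. It therefore decays like $e^{-2d\vep t}$, and it solves \eqref{amp} with an error $O(\vep^2e^{-2d\vep t})$. Also $\mu(T_1)=m_1(T_1)+O(\vep)$. The argument based on \eqref{gron} gives $|m_1-\mu|\le C\vep$ for $t\ge T_1$. Since $m_1^2=E(y)+O(\vep)$ and $\Psi=R\dot R+O(\vep)$, this is the energy estimate. On $[T_0,T_1]$ it follows from $y-y_{RP}=O(\vep)$.
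\end{proof}

\begin{remark}
Lemma \ref{lav} holds for every reversible $B$. The proof uses no property of the second-order term other than this symmetry. The reversible corrections change the frequency by $O(\vep^2)$, and this accounts for the factor $t$ in \eqref{main}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th3}]
We have just shown that $y(t)\in\K$ for all $t<T_\vep$. Write $G(t,y):=R(\Pi+v_0^2/2)$. Let $G_K(t):=G(t,y_K(t))$, extended by zero to negative times. This function is Lipschitz, uniformly in $\vep$, and it vanishes for $t\le1$. By \eqref{KM} and \eqref{ydiff},
\[
\ddot V/(4\pi)=G_K+O(\vep),\qquad G(t,y(t))=G_K(t)+O(\vep).
\]

On the wall, Lemma \ref{l1}(a), \eqref{tayw} and \eqref{incb} give
\[
X^{sc}+S=Z^{sc}+S+2R(\ell-\ell^{in})=\vep Rv_0^2+2\vep R\Pi+O(\vep^2)=2\vep G_K(t)+O(\vep^2).
\]
At $t=0$ both $X^{sc}+S$ and $G_K$ vanish. Consider the outgoing characteristic through $(t,r)$, and let $\tau$ be the time of its foot. By Lemma \ref{lb}(c), in both cases
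\[
G_K(\tau)=G_K(t-\vep r)+O(\vep\log(2+\vep r)).
\]
Lemma \ref{l1} now yields
\[
X^{sc}-Z^{sc}=2\vep G_K(t-\vep r)-2S+O(\vep^2\log(2+\vep r)).
\]
By \eqref{tay} and Lemma \ref{lb}(a),
\[
r(p-p^{in})=\frac{X^{sc}-Z^{sc}}{2\vep}+O(r\ell^2),\qquad r\ell^2\le C\vep .
\]
It remains to check that $S/\vep=\dot V^2/(32\pi^2r^3)+O(\vep)$. In the near zone this follows from Lemma \ref{lb}(b), because $R\Psi=\dot V/(4\pi)+O(\vep)$. In the far zone it holds because $S=0$ and $r^{-3}\le\vep^3$.
\end{proof}

\section{The lifespan of the smooth flow}\label{s5}

Let $\alpha:=\partial_tX$ and $\gamma:=\partial_tZ$.

\begin{lemma}\label{lric}
Under the assumptions of Theorem \ref{th1}(1), suppose that $|\alpha|,|\gamma|\le K$ on a time interval $[0,t_1]$. Then the following hold on this interval, with constants depending on $K$.
\begin{enumerate}[(a)]
\item The first derivatives of $u$ and $\ell$ are bounded.
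\item Along outgoing and incoming characteristics, respectively,
\begin{align}
\frac{d\alpha}{dr}&=\frac{\vep^2}{2r}\big(\beta\alpha+(2-\beta)\gamma\big)\alpha+O(\vep n/r),\label{ra}\\
\frac{d\gamma}{dr}&=\frac{\vep^2}{2r}\big(\beta\gamma+(2-\beta)\alpha\big)\gamma+O(\vep n/r).\label{rg}
\end{align}
\item At $t=0$, $\alpha=O(\vep^2)$ and $\gamma=-f''(\vep r)+O(\vep^2)$. On the wall, $\alpha=\gamma+O(\vep)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{lin} and Bernoulli's law,
\[
\partial_t\ell=\frac{\alpha-\gamma}{2r},\qquad \partial_tu=\frac{\alpha+\gamma}{2r}+\frac{h+u^2/2}r .
\]
Lemma \ref{lb} gives $|h|+u^2\le C\min(1,n/\vep)$. Thus the time derivatives are $O(1/r)$. The radial derivatives are then bounded by \eqref{riem}, which proves (a). Moreover,
\[
\partial_tq_\pm=O(n/r),\qquad \partial_t\lambda_+=\partial_tu+b'(\vep\ell)\partial_t\ell=\frac{\beta\alpha+(2-\beta)\gamma}{2r}+O\Big(\frac n{\vep r}\Big).
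\]
We differentiate $D_+X=q_+$ in $t$ and substitute $\partial_rX=(q_+-\alpha)/\lambda_+$. The result is
\[
\frac{d\alpha}{dr}=\frac{\partial_tq_+}{\lambda_+}+\frac{\partial_t\lambda_+}{\lambda_+^2}\,(\alpha-q_+).
\]
Since $\lambda_+^{-2}=\vep^2(1+O(\vep n))$, this is \eqref{ra}. The proof of \eqref{rg} is the same.

At $t=0$ we have $X=0$ and $Z=-f'(\vep r)$, and $u,\ell=O(\vep)$. The initial values then follow from Lemma \ref{lid}(a). For the value on the wall, we differentiate $X-Z=2R\ell$ along the wall, where $\ell$ is a function of $R$ with derivative $O(\vep)$. We then use that $\partial_rX$ and $\partial_rZ$ are $O(\vep)$.
\end{proof}

By \eqref{wt}, the remainders in \eqref{ra} and \eqref{rg} have integral $O(\vep)$ over any characteristic. By Lemma \ref{lloc}, only radii $r\le(T_0+t)/\vep$ matter. Hence, for $t\le\exp(L/\vep^2)$ and $\log T_0\le1/\vep$,
\begin{equation}\label{len}
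\vep^2\int\frac{dr}r\le L+C\vep
\end{equation}
over the part of a characteristic that lies in the support of the solution.

\begin{proof}[Proof of Theorem \ref{th1}(2)]
Take $K=A+1$. As long as $|\alpha|,|\gamma|\le K$ and $t\le\exp(c_*/\vep^2)$, Lemma \ref{lric} and \eqref{len} give first $|\gamma|\le A+C(c_*+\vep)$, and then the same bound for $|\alpha|$. For small $c_*$ and $\vep$ this is less than $K$. By continuity the bounds persist, and Lemmas \ref{lric}(a) and \ref{lloc} give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
By the proof of Theorem \ref{th2}, $y(t)\in\K$ for all $t<T_\vep$. Since $f\not\equiv0$ has compact support, $\max(-f'')>0$.

\textbf{Lower bound.} Let $0<L<L_*$ and $K:=1+\|f''\|_\infty/(1-L/L_*)$. Suppose that $|\alpha|,|\gamma|\le K$ up to a time $t_1\le\exp(L/\vep^2)$.

If the foot $r_0$ of an incoming characteristic satisfies $\vep r_0\le T_0$, the whole curve lies in $r\le T_0/\vep$. Then \eqref{rg} gives $\gamma=-f''(\vep r_0)+O(\vep)$ on it. If $\vep r_0\ge T_0$, then $\gamma=0$ at the foot, and Gronwall's inequality with \eqref{len} gives $\gamma=O(\vep)$. Thus $\gamma$ is everywhere within $O(\vep)$ of the range of $-f''$, and $\gamma=O(\vep)$ for $r\ge T_0/\vep$.

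It follows that the term containing $\gamma$ in \eqref{ra} has integral $O(\vep)$. In the variable $s=\vep^2\log r$, equation \eqref{ra} becomes
\[
d\alpha/ds=\beta\alpha^2/2
\]
up to an error with integral $O(\vep)$, on an interval of length at most $L+C\vep$. By Lemma \ref{lric}(c), the value at the foot is within $O(\vep)$ of a number $\alpha_0$ in the range of $-f''$. The exact solution $\alpha_0/(1-\beta\alpha_0s/2)$ is bounded by $K-1$ for $0\le s\le L$. Gronwall's inequality then gives $|\alpha|\le K-1+C\vep$. Also $|\gamma|\le K-1+C\vep$. By continuity and Lemma \ref{lloc}, $T_\vep\ge\exp(L/\vep^2)$ for small $\vep$.

\textbf{Upper bound.} For $\tau\in[1,T_0]$, let $t=t_\tau(r)$ be the outgoing characteristic that leaves the wall at time $\tau$. By Lemma \ref{lb}, $X=-f'(\tau)+O(\vep)$ on this curve, and $t_\tau(r)-\vep r=\tau+O(\vep)$ for $r\le T_0/\vep$.

For $r\ge T_0/\vep$ we have $Z=Z^{sc}=O(\vep)$ and $n\le C/r$. By \eqref{tay} and \eqref{lin},
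\[
\vep D_+\psi=\partial_r\psi-r\ell+O(\vep/r)=Z+O(\vep/r)=O(\vep).
\]
Hence $|\psi|\le C/\vep+C\vep r$ on the curve. Consequently both $u$ and $\ell$ are equal to
\[
-\frac{f'(\tau)}{2r}+O\Big(\frac\vep r+\frac1{\vep r^2}\Big).
\]
By \eqref{tay}, $\frac d{dr}(t_\tau-\vep r)=-\vep^2\big(u+(\beta-1)\ell\big)+O(\vep^3n^2)$. Integrating, we obtain
\begin{equation}\label{cross}
t_\tau(r)=\vep r+\tau+\tf\beta f'(\tau)\,\vep^2\log(\vep r)+O\big(\vep+\vep^3\log(\vep r)\big),\qquad r\ge T_0/\vep .
\end{equation}

Let $L>L_*$. Near a point where $-f''$ is maximal, we can choose $\tau_1<\tau_2$ such that
\[
\tau_2-\tau_1+\tf\beta L\big(f'(\tau_2)-f'(\tau_1)\big)<0 .
\]
Suppose that $T_\vep>2\exp(L/\vep^2)$, with $\vep$ small. By \eqref{cross}, both characteristics reach $r=\vep^{-1}\exp(L/\vep^2)$, and there $t_{\tau_2}<t_{\tau_1}$. But $t_{\tau_1}<t_{\tau_2}$ at $r=T_0/\vep$. Two distinct integral curves of the smooth vector field $D_+$ cannot cross, so $T_\vep\le2\exp(L/\vep^2)$. This completes the proof.
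\end{proof}

\end{document}
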